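\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fun}{\mathrm{Funct}^{\infty}(\cP_2(X),\cB\fG)}
\newcommand{\ZZ}{Z^2_X(\fG)^{\infty}}

\title{Smooth 2-Functors and the Poincar\'e Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schreiber and Waldorf proved that the 2-category of smooth 2-functors from the
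path 2-groupoid of a manifold to a Lie 2-group is isomorphic to a 2-category
of differential forms. We give a short proof of this theorem, including the
explicit inverse. The forms become pure gauge when they are pulled back along
a surface or a thin homotopy, and this reduces the properties of surface
holonomy to those of ordinary parallel transport. No higher Stokes formula is
needed, and the surface-ordered exponential is never differentiated.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $X$ be a smooth manifold, and let $\fG$ be the Lie 2-group of a smooth
crossed module $\tau:H\to G$. A smooth 2-functor $\cP_2(X)\to\cB\fG$ labels
paths by elements of $G$ and surfaces by elements of $H$, compatibly with
gluing and with thin homotopy. By a theorem of Schreiber and Waldorf
\cite[Theorem 2.21]{SW11}, differentiation gives a bijection
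\[
\left\{\begin{array}{c}\text{smooth 2-functors}\\
\cP_2(X)\to\cB\fG\end{array}\right\}
\;\cong\;
\left\{\begin{array}{c}(A,B)\in\Omega^1(X,\fg)\times\Omega^2(X,\fh)\\
\text{with }\dd A+[A\wedge A]=\tau_*B\end{array}\right\},
\]
and this bijection extends to an isomorphism of 2-categories. Its inverse is
the surface-ordered exponential. The purpose of this article is a simpler
proof of the whole statement (Theorem \ref{main}).

The proofs known to us establish the properties of the surface-ordered
exponential by calculating with it. In \cite{SW11}, thin homotopy invariance
comes from a third derivative of the holonomy around a cube, and horizontal
composition is treated through an auxiliary composition of bigons. Four
further comparisons of initial value problems deal with transformations,
their composition, and modifications, and one more shows that a 2-functor is
recovered from its forms. Other approaches to the integration of $(A,B)$ use
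a connection on path space (Baez and Schreiber \cite{BS}), a formula for the
variation of surface holonomy (Faria Martins and Picken \cite{FMP}, see also
Voorhaar \cite{Voo}), or Riemann products and a three-dimensional Stokes
theorem (Yekutieli \cite{Yek}).

We replace these calculations by three observations.
\begin{enumerate}
\item A smooth 2-functor can be moved along any gauge transformation of its
forms, by a purely algebraic formula (Lemma \ref{move}).
\item On $\R^2$ every smooth 2-functor has an evident trivialization. Writing
it down yields the surface-ordered exponential (Proposition \ref{unique}).
So a 2-functor is determined by its forms, and then the first observation
settles everything about transformations.
\item Each axiom that the surface-ordered exponential has to satisfy involves
only one map $c:\R^n\to X$ of rank at most two. The pair $c^*(A,B)$ is flat,
and hence gauge equivalent to zero (Lemma \ref{poincare}). By the first
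observation it comes from a 2-functor, so the axiom holds
(Proposition \ref{exist}).
\end{enumerate}
We also shorten the extraction of the 2-form $B$. The homotopy constructed in
polar coordinates in \cite[Lemma 2.6]{SW11} gives way to a polarization
argument (Lemma \ref{recognize}). The same argument proves the
correspondence between functors and 1-forms, which \cite{SW11} imports from
\cite{SW09}.

Several ingredients are not new. All definitions, the formulas for the two
inverse 2-functors, and the idea of regarding a pseudonatural transformation
as a functor with values in $G\ltimes H$ are from \cite{SW11}.
Lemma \ref{poincare} is a version of the higher Poincar\'e lemma of Demessie
and S\"amann \cite{DS}. Their constructive proof, which follows Voronov
\cite{Vor}, also gauges away the components in one direction; another proof
is due to Gastel \cite{Gas}. Lemma \ref{move} is an instance of transport of
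structure. Closing up paths by a chosen family of paths to a base point, as
in Proposition \ref{unique}, is the usual way to reconstruct a connection
from its holonomy \cite{Bar,CP}. An abelian, synthetic precursor of the
passage from cochains to forms is \cite{FL}. Our contribution is the
deduction of the theorem from these simple ingredients.

Section \ref{review} fixes the setting and Section \ref{proof} contains the
proof. We take for granted that the 2-categories in the statement are
2-categories, and we use the textbook facts about ordinary connections listed
in Section \ref{transport}. Everything else is proved here. The Appendix
matches our formulas with those of \cite{SW11}.

\section{Review: Bigons, 2-Functors and Connections}\label{review}

\subsection{The Path 2-Groupoid}

An \emph{$n$-globe} in $X$ is a smooth map $c:[0,1]^n\to X$, with last
coordinate $t$, that has a \emph{sitting instant} $0<\epsilon<\frac12$. This
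means that $c$ is independent of any coordinate while that coordinate lies in
$[0,\epsilon]$ or in $[1-\epsilon,1]$, and that $c$ is constant on
$\{t\le\epsilon\}$ and on $\{t\ge1-\epsilon\}$. We extend globes to $\R^n$ by
moving each coordinate to the nearest point of $[0,1]$. The extension is
smooth and has the same maximal rank.

A 1-globe is a \emph{path} $\gamma:x\to y$. A 2-globe $\Sigma(s,t)$ is a
\emph{bigon} $\gamma_0\Rightarrow\gamma_1$, where $\gamma_i=\Sigma(i,-)$. A
bigon of rank at most one is a \emph{thin homotopy} of paths. A 3-globe
$h(r,s,t)$ is a \emph{thin homotopy} from the bigon $h_{r=0}$ to the bigon
$h_{r=1}$ if it has rank at most two and the bigons $h_{s=0}$ and $h_{s=1}$
have rank at most one.

Points and thin homotopy classes of paths form the groupoid $\cP_1(X)$.
Adding thin homotopy classes of bigons gives the 2-groupoid $\cP_2(X)$. The
composition $\circ$ is concatenation in $t$. The vertical composition
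$\bullet$ is concatenation in $s$, with a thin homotopy inserted if the two
middle paths agree only up to thin homotopy. A map from classes of
$n$-globes to a manifold is \emph{smooth} if it is smooth along every family
of globes given by a smooth map $U\times[0,1]^n\to X$, with $U\subset\R^k$
open. Concatenations of such families are again smooth, since all transverse
derivatives vanish at the junction.

Given $\epsilon$, we choose smooth functions $\beta,\chi:[0,1]\to[0,1]$ as
follows. The function $\beta$ is monotone, and it equals $0$ on
$[0,\frac\epsilon2]$, the identity on $[\epsilon,1-\epsilon]$, and $1$ on
$[1-\frac\epsilon2,1]$. The function $\chi$ vanishes near $0$ and $1$, and it
equals $1$ on $[\frac\epsilon3,1-\frac\epsilon3]$. Then
\[
\lambda(u_1,\dots,u_{n-1},t):=
\big(\chi(t)\beta(u_1),\dots,\chi(t)\beta(u_{n-1}),\beta(t)\big)
\]
is an $n$-globe in $\R^n$, and every $n$-globe $c$ with sitting instant
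$\epsilon$ satisfies
\begin{equation}\label{lift}
c\circ\lambda=c .
\end{equation}
Indeed, $\beta$ moves a coordinate only within an interval where $c$ does not
depend on it, and $\chi(t)\ne1$ only where $c$ is constant.

\begin{lemma}\label{plane}
In $\cP_2(\R)$ and $\cP_2(\R^2)$ there is exactly one 2-morphism between any
two parallel 1-morphisms. In $\cP_2(\R)$ parallel 1-morphisms are equal, so
that all 2-morphisms are identities.
\end{lemma}

\begin{proof}
The bigon $(1-\beta(s))\gamma_0+\beta(s)\gamma_1$ joins $\gamma_0$ to
$\gamma_1$, and in $\R$ it is thin. Let $\Sigma:\gamma_0\Rightarrow\gamma_1$
and $\Sigma':\gamma_0'\Rightarrow\gamma_1'$ be bigons, with thin homotopies
$h_i:\gamma_i\Rightarrow\gamma_i'$. Put
$m:=(1-\beta(r))\Sigma+\beta(r)\Sigma'$. Then
\[
m(r,s,t)+(1-\beta(s))\big(h_0(r,t)-m(r,0,t)\big)
+\beta(s)\big(h_1(r,t)-m(r,1,t)\big)
\]
is a 3-globe with faces $\Sigma,\Sigma',h_0,h_1$. Its rank is at most two by
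dimension.
\end{proof}

We write $[u,v]$ for the straight path $u+\beta(t)(v-u)$ in $\R^n$. By the
lemma, it is thin homotopic to every path from $u$ to $v$ that stays in a
line. We also fix a bigon $(\kappa^1,\kappa^2)$ in $\R^2$ from the polygon
$(0,0)\to(0,1)\to(1,1)$ to the polygon $(0,0)\to(1,0)\to(1,1)$. Rescaling it
gives the smooth family of rectangles
\[
R(s,t):=(s\kappa^1,t\kappa^2):\;r_0(s,t)\Rightarrow r_1(s,t).
\]

\subsection{Parallel Transport}\label{transport}

Let $G$ be any Lie group and $A\in\Omega^1(X,\fg)$. The curvature
$K_A=\dd A+[A\wedge A]$ is given by $K_A(v,w)=\dd A(v,w)+[A(v),A(w)]$. The
parallel transport along a path is $P_A(\gamma):=u(1)$, where
$\dot u=-A(\dot\gamma)u$ and $u(0)=1$. We use the following standard facts,
see e.g.\ \cite[Chapter II]{KN}.
\begin{itemize}
\item $P_A$ is multiplicative, smooth in families, and compatible with
pullbacks and with group homomorphisms. It is homotopy invariant if $K_A=0$.
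As the pullback of $A$ along a thin homotopy is flat, $P_A$ is a smooth
functor $\cP_1(X)\to\cB G$, where $\cB G$ is $G$ regarded as a groupoid with
one object.
\item For $g:X\to G$, the form $g\cdot A:=\Ad_gA-\dd g\,g^{-1}$ has transport
$g(y)P_A(\gamma)g(x)^{-1}$ and curvature $\Ad_gK_A$.
\item The covariant derivative $\dd_A$ on forms with values in a
representation of $G$ is gauge covariant, and the Bianchi identity
$\dd_AK_A=0$ holds.
\end{itemize}

Suppose that $f:\R^p\to G$ is smooth, $p\in\{1,2\}$, and $f=1$ wherever a
coordinate vanishes. Near the origin we then have $f(s)=\exp(-s\,q(s))$ or
$f(s,t)=\exp(-st\,q(s,t))$ with $q$ smooth, and we put
\[
\delta f:=q(0)\in\fg .
\]
The operation $\delta$ turns products into sums and commutes with
homomorphisms. The familiar description of curvature as infinitesimal
holonomy reads
\begin{equation}\label{curv}
\delta\big(P_A(\Gamma_*r_1)\,P_A(\Gamma_*r_0)^{-1}\big)
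=K_A(\partial_s\Gamma(0),\partial_t\Gamma(0))
\qquad\text{for }\Gamma:\R^2\to X.
\end{equation}
To check it, pull back to $\R^2$ and apply the gauge transformation
$P_A(r_1)^{-1}$. Afterwards $P_A(r_1)=1$ and $A(\partial_t)=0$, and both
sides equal $-\partial_tA(\partial_s)$ at the origin.

\subsection{The Two 2-Categories}\label{cats}

A \emph{smooth crossed module} consists of a Lie group homomorphism
$\tau:H\to G$ and a smooth action $\alpha$ of $G$ on $H$ by automorphisms,
such that
\[
\tau(\alpha_gh)=g\,\tau(h)\,g^{-1}
\qquad\text{and}\qquad
\alpha_{\tau(h)}h'=hh'h^{-1}.
\]
The second equation is the \emph{Peiffer identity}. We write $\alpha_g$ also
for the action of $G$ on $\fh$, and $\alpha_*$ for that of $\fg$ on $\fh$.
The semidirect product $L:=G\ltimes H$ consists of the products $hg$, subject
to $ghg^{-1}=\alpha_gh$. Its Lie algebra is $\fg\oplus\fh$ as a vector space.
Both $hg\mapsto g$ and $hg\mapsto\tau(h)g$ are homomorphisms $L\to G$.

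Let $\fG$ be the Lie 2-group of this crossed module. Written out, the
2-category $\Fun$ is the following. Throughout, $\gamma,\gamma_0,\gamma_1$
are paths from $x$ to $y$, and $\Sigma:\gamma_0\Rightarrow\gamma_1$ and
$\Sigma':\gamma_0'\Rightarrow\gamma_1'$ are bigons.

A \emph{smooth 2-functor} is a smooth functor $F:\cP_1(X)\to\cB G$ together
with a smooth $H$-valued map on classes of bigons, such that, whenever the
compositions are defined,
\begin{align}
F(\gamma_1)&=\tau(F(\Sigma))\,F(\gamma_0),\tag{F1}\\
F(\Sigma'\bullet\Sigma)&=F(\Sigma')\,F(\Sigma),\tag{F2}\\
F(\Sigma'\circ\Sigma)&=F(\Sigma')\,\alpha_{F(\gamma_0')}F(\Sigma).\tag{F3}
\end{align}
The 2-functor all of whose values are $1$ is denoted by $\one$.

A \emph{smooth pseudonatural transformation} $\rho=(g,k):F\to F'$ consists of
a smooth map $g:X\to G$ and a smooth $H$-valued map $k$ on classes of paths,
such that
\begin{gather}
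\tilde\rho(\gamma):=k(\gamma)F'(\gamma)
\text{ is a functor }\cP_1(X)\to\cB L,\tag{T1}\\
g(y)\,F(\gamma)\,g(x)^{-1}=\tau(k(\gamma))\,F'(\gamma),\tag{T2}\\
\alpha_{g(y)}F(\Sigma)=k(\gamma_1)\,F'(\Sigma)\,k(\gamma_0)^{-1}.\tag{T3}
\end{gather}
The composite $(g_2,k_2)\circ(g_1,k_1)$ consists of $g_2g_1$ and
$\gamma\mapsto\alpha_{g_2(y)}(k_1(\gamma))\,k_2(\gamma)$.

A \emph{smooth modification} between $\rho_1,\rho_2:F\to F'$ is a smooth map
$a:X\to H$ with
\begin{equation}
g_2=\tau(a)g_1\qquad\text{and}\qquad
\tilde\rho_2(\gamma)=a(y)\,\tilde\rho_1(\gamma)\,a(x)^{-1}.\tag{M}
\end{equation}

The 2-category $\ZZ$ has as objects the pairs
$(A,B)\in\Omega^1(X,\fg)\times\Omega^2(X,\fh)$ with $K_A=\tau_*B$. A
1-morphism $(g,\varphi):(A,B)\to(A',B')$ consists of a smooth map $g:X\to G$
and a form $\varphi\in\Omega^1(X,\fh)$ with
\begin{align}
g\cdot A&=A'+\tau_*\varphi,\label{z1}\\
\alpha_gB&=B'+\alpha_*(A'\wedge\varphi)+K_\varphi.\label{z2}
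\end{align}
The composite $(g_2,\varphi_2)\circ(g_1,\varphi_1)$ is
$(g_2g_1,\alpha_{g_2}\varphi_1+\varphi_2)$. A 2-morphism
$(g_1,\varphi_1)\Rightarrow(g_2,\varphi_2)$ is a smooth map $a:X\to H$ with
\begin{equation}\label{z3}
g_2=\tau(a)g_1\qquad\text{and}\qquad A'+\varphi_2=a\cdot(A'+\varphi_1),
\end{equation}
where $a$ acts as an $L$-valued gauge transformation.

In both 2-categories, 2-morphisms compose vertically as $a'a$ and
horizontally as $a'\alpha_{g'}(a)$, where $g'$ belongs to the source of $a'$.

\section{Equivalence between 2-Functors and Forms}\label{proof}

\subsection{From Functors to Forms}

\subsubsection{Extraction I: Recognizing a Differential Form}

\begin{lemma}\label{recognize}
Let $p\in\{1,2\}$. Suppose that $\nu$ assigns to each smooth map
$\Gamma:\R^p\to X$ an element of a finite-dimensional vector space $V$, with
the following properties.
\begin{enumerate}
\item[(i)] For every smooth $c:\R^n\to X$, the value of $\nu$ on the map
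$(s_i)\mapsto c(u+\sum s_iv_i)$ is smooth in $u$ and linear in each $v_i$.
\item[(ii)] $\nu(\Gamma\circ\prod f_i)=\prod f_i'(0)\cdot\nu(\Gamma)$ for
smooth maps $f_1,\dots,f_p:\R\to\R$ that fix $0$.
\item[(iii)] If $p=2$ and $\Gamma$ factors smoothly through $\R$, then
$\nu(\Gamma)=0$.
\end{enumerate}
Then there is a unique $\omega\in\Omega^p(X,V)$ with
$\nu(\Gamma)=\omega(\partial_1\Gamma(0),\dots,\partial_p\Gamma(0))$ for all
$\Gamma$.
\end{lemma}

\begin{proof}
We treat $p=2$; for $p=1$, omit the variable $t$ and the index $j$. Let $c$
be a diffeomorphism from $\R^n$ onto an open neighbourhood of $\Gamma(0)$. By
(ii) we may compress both axes into small intervals without changing
$\nu(\Gamma)$ or $\dd\Gamma|_0$. So we can assume that
$\Gamma=c(u+\sum f^ie_i)$, with smooth $f^i:\R^2\to\R$ vanishing at $0$.

We give each coordinate function its own copy of $\R^2$:
\[
C:(\R^2)^n\to X,\qquad
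C(z_1,\dots,z_n):=c\Big(u+\sum\nolimits_i f^i(z_i)e_i\Big).
\]
Let $v_i,w_i$ be the standard basis of the $i$-th copy. Then
$\Gamma(s,t)=C(s\sum v_i+t\sum w_j)$, and
\[
\nu(\Gamma)=\sum_{i,j}\nu\big(C(sv_i+tw_j)\big)
=\sum_{i,j}\partial_sf^i(0)\,\partial_tf^j(0)\;\nu\big(c(u+se_i+te_j)\big).
\]
The first equality is (i). In the second, the terms with $i=j$ vanish on both
sides by (iii). Those with $i\neq j$ agree by (ii), because
$C(sv_i+tw_j)=c(u+f^i(s,0)e_i+f^j(0,t)e_j)$.

Thus $\nu(\Gamma)$ depends only on the two tangent vectors, and it is
bilinear in them. Its coefficients are smooth by (i). It is alternating by
(iii), applied to $c(u+(s+t)v)$.
\end{proof}

\begin{lemma}\label{forms}
A smooth functor $F:\cP_1(X)\to\cB G$ defines a form $A\in\Omega^1(X,\fg)$,
and a smooth 2-functor $F$ defines in addition a form $B\in\Omega^2(X,\fh)$,
by
\[
A(\dot\Gamma(0))=\delta F(\Gamma_*[0,s]),\qquad
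B(\partial_s\Gamma(0),\partial_t\Gamma(0))=\delta F(\Gamma_*R(s,t)).
\]
For a smooth map $c$ into $X$, the forms of the pullback $c^*F$ are $c^*A$
and $c^*B$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{recognize} to $\nu(\Gamma):=\delta F(\Gamma_*R(s,t))$. By
Lemma \ref{plane}, $F$ has the value $1$ on the image of any bigon in $\R$.
This shows that $\delta$ is applicable, and it proves (iii). By the same
lemma, $(f_1\times f_2)_*R(s,t)$ and $R(f_1(s),f_2(t))$ are equal as
2-morphisms, which gives (ii). For (i), consider the smooth map
$m(u,v,w):=F(c(u+\kappa^1v+\kappa^2w))$. The value in question is
$-\partial_s\partial_t|_0\log m(u,sv,tw)$. By the chain rule it is smooth in
$u$ and bilinear in $(v,w)$. The argument for $A$ is the same, with $[0,s]$
in place of $R(s,t)$.
\end{proof}

As a first consequence we obtain the one-dimensional theorem of
\cite[Proposition 4.7]{SW09}.

\begin{proposition}\label{dimone}
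For every Lie group $G$, the map $A\mapsto P_A$ is a bijection from
$\Omega^1(X,\fg)$ to the set of smooth functors $\cP_1(X)\to\cB G$. Its
inverse is given by Lemma \ref{forms}.
\end{proposition}

\begin{proof}
The 1-form of $P_A$ is $A$, by the transport equation. Conversely, let $F$
have the 1-form $A$, let $\gamma$ be a path, and put
$u(s):=F(\gamma_*[0,s])$. Differentiating $u(s+s')=F(\gamma_*[s,s+s'])\,u(s)$
at $s'=0$ gives $\dot u=-A(\dot\gamma)u$. Hence
$F(\gamma)=u(1)=P_A(\gamma)$.
\end{proof}

\subsubsection{Extraction II: The 2-Functor $\cD$}

For a smooth 2-functor $F$ we put $\cD F:=(A,B)$. Let $\rho=(g,k):F\to F'$ be
a smooth pseudonatural transformation, and let $\cD F'=(A',B')$. By (T1) and
Proposition \ref{dimone},
\begin{equation}\label{rho}
\tilde\rho=P_{A'+\varphi},\qquad\text{where}\qquad
\varphi(\dot\Gamma(0))=\delta k(\Gamma_*[0,s])\in\fh .
\end{equation}
We put $\cD\rho:=(g,\varphi)$. For a modification we put $\cD a:=a$.

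\begin{proposition}\label{D}
These assignments form a strict 2-functor $\cD:\Fun\to\ZZ$. It is injective
on the 1-morphisms between two given objects, and bijective on the
2-morphisms between two given 1-morphisms.
\end{proposition}

\begin{proof}
Take $\Sigma=\Gamma_*R(s,t)$. Applying $\delta$ to
$F(\gamma_1)F(\gamma_0)^{-1}=\tau(F(\Sigma))$ gives $K_A=\tau_*B$, by
\eqref{curv}. Axiom (T2) says that $P_{g\cdot A}=P_{A'+\tau_*\varphi}$, which
is \eqref{z1}.

Next, let $p:=F'(\Sigma)$. By the Peiffer identity, the element
$p^{-1}\tau(p)$ of $L$ commutes with $H$. So (F1) and (T3) give
\[
\tilde\rho(\gamma_1)\,\tilde\rho(\gamma_0)^{-1}
=k(\gamma_1)\,\tau(p)\,k(\gamma_0)^{-1}
=\alpha_{g(y)}(F(\Sigma))\cdot p^{-1}\cdot\tau(p).
\]
Applying $\delta$, and \eqref{curv} for the group $L$, we get
$K_{A'+\varphi}=\alpha_gB-B'+\tau_*B'$. The $\fh$-component of this equation
is \eqref{z2}.

By \eqref{rho}, the pair $(g,\varphi)$ determines $\rho$. By \eqref{rho} and
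Proposition \ref{dimone}, conditions (M) and \eqref{z3} are equivalent.
Finally, $\delta$ turns $\alpha_{g_2(y)}(k_1)\,k_2$ into
$\alpha_{g_2}\varphi_1+\varphi_2$, so $\cD$ preserves the composition of
1-morphisms. Identities and the compositions of 2-morphisms are preserved by
definition.
\end{proof}

\subsection{From Forms to Functors}

\subsubsection{Reconstruction I: Moving along a Gauge Transformation}

\begin{lemma}\label{move}
Let $F'$ be a smooth 2-functor, and let $(g,\varphi):(A,B)\to\cD F'$ be a
1-morphism. Then there are a smooth 2-functor $F$ with $\cD F=(A,B)$ and a
smooth pseudonatural transformation $\rho:F\to F'$ with
$\cD\rho=(g,\varphi)$. If $F'=\one$, then $F(\Sigma)$ depends only on the
source and target of $\Sigma$.
\end{lemma}

\begin{proof}
The homomorphism $hg\mapsto g$ takes $P_{A'+\varphi}$ to $P_{A'}$. Hence
$P_{A'+\varphi}(\gamma)=k(\gamma)F'(\gamma)$ for a smooth $H$-valued map $k$,
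and (T1) holds. We \emph{define} $F$ by (T2) and (T3). The last claim is then
evident. It is also immediate that $F$ is smooth, is a functor on paths, and
satisfies (F1) and (F2).

For (F3), let $T(\Sigma)$ denote the right hand side of (T3), and let
$\Sigma'$ be a bigon between paths $\gamma_i':y\to z$. Abbreviate
$k_i:=k(\gamma_i)$, $k_i':=k(\gamma_i')$, $f:=F'(\gamma_0')$ and
$p:=F'(\Sigma')$. We have
$k(\gamma_i'\circ\gamma_i)=k_i'\,\alpha_{F'(\gamma_i')}k_i$ by (T1), and
$F'(\gamma_1')=\tau(p)f$. Using the Peiffer identity twice,
\begin{align*}
T(\Sigma'\circ\Sigma)
&=k_1'\,p\,\alpha_f(k_1)\,p^{-1}\cdot p\,\alpha_f(F'(\Sigma))
\cdot\alpha_f(k_0)^{-1}k_0'^{-1}\\
&=k_1'\,p\;\alpha_f(T(\Sigma))\,k_0'^{-1}
\;=\;T(\Sigma')\,\alpha_{\tau(k_0')f}T(\Sigma).
\end{align*}
Since $\tau(k_0')f=g(z)F(\gamma_0')g(y)^{-1}$, this is (F3).

Thus $\rho:=(g,k)$ is a transformation $F\to F'$ with $\cD\rho=(g,\varphi)$.
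Equations \eqref{z1} and \eqref{z2} express the source of a 1-morphism in
terms of $(g,\varphi)$ and the target. Therefore $\cD F=(A,B)$.
\end{proof}

\subsubsection{Reconstruction II: The Axial Gauge}

Write the points of $\R^n$ as $(u,t)$, and let $\iota$ be the contraction
with $\partial_t$. We call a form $\omega$ \emph{axial} if $\iota\omega=0$.
For an axial form $\omega$ and an axial 1-form $\psi$, Cartan's formula gives
\begin{equation}\label{cartan}
\iota\,\dd_\psi\omega=\partial_t\omega
\qquad\text{and}\qquad
\iota K_\psi=\partial_t\psi .
\end{equation}
Let $(A,B)$ be a pair on $\R^n$ that satisfies $K_A=\tau_*B$ and vanishes for
$t\le0$. Its \emph{axial gauge} is
\begin{equation}\label{axial}
g(u,t):=P_A\big([(u,0),(u,t)]\big)^{-1},\qquad
\varphi:=\int_0^t\iota(\alpha_gB),
\end{equation}
where the coefficients of the 1-form are integrated in the last variable. In
other words, $\varphi$ is the unique 1-form that vanishes at $t=0$ and
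satisfies $\partial_t\varphi=\iota(\alpha_gB)$. It is axial.

\begin{lemma}[Poincar\'e lemma, cf.\ \cite{DS}]\label{poincare}
If $\dd_AB=0$, then $(g,\varphi)$ is a 1-morphism $(A,B)\to(0,0)$.
\end{lemma}

\begin{proof}
Put $\bar A:=g\cdot A$ and $\bar B:=\alpha_gB$. We must show that
$\bar A=\tau_*\varphi$ and $\bar B=K_\varphi$. All these forms vanish for
$t\le0$, so it suffices to compare $t$-derivatives. By gauge covariance,
$K_{\bar A}=\tau_*\bar B$ and $\dd_{\bar A}\bar B=0$. The transport of
$\bar A$ in the $t$-direction is trivial, so $\bar A$ is axial. By
\eqref{cartan},
\[
\partial_t\bar A=\iota K_{\bar A}=\tau_*\iota\bar B=\partial_t(\tau_*\varphi).
\]
Hence $\bar A=\tau_*\varphi$. By the Peiffer identity, $\dd_{\bar A}$ now
agrees with $\dd_\varphi$ on $\fh$-valued forms, so the Bianchi identity
gives $\dd_{\bar A}K_\varphi=0$. The form $\bar B-K_\varphi$ is axial by
\eqref{cartan}, and therefore
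$\partial_t(\bar B-K_\varphi)=\iota\,\dd_{\bar A}(\bar B-K_\varphi)=0$.
\end{proof}

Now let $(A,B)$ be an object of $\ZZ$, and let
$\Sigma:\gamma_0\Rightarrow\gamma_1$ be a bigon. With $(g,\varphi)$ the axial
gauge of $\Sigma^*(A,B)$, the \emph{surface-ordered exponential} is
\begin{equation}\label{S}
S_{A,B}(\Sigma):=\alpha_{P_A(\gamma_0)}
\Big(P_\varphi\big([(0,1),(1,1)]\big)^{-1}\Big)\in H .
\end{equation}
Three properties can be read off from the definition.
\begin{enumerate}
\item[(S1)] $S_{A,B}$ is smooth along smooth families of bigons, since it is
obtained by integrals and ordinary differential equations on $[0,1]^2$.
\item[(S2)] $S_{c^*A,c^*B}(\sigma)=S_{A,B}(c_*\sigma)$ for every smooth map
$c:Y\to X$ and every bigon $\sigma$ in $Y$.
\item[(S3)] $S_{A,B}(\Sigma)=1$ if $\Sigma$ has rank at most one, since then
$\varphi=0$.
\end{enumerate}

\begin{proposition}\label{unique}
A smooth 2-functor $F$ with $\cD F=(A,B)$ equals $P_A$ on paths and $S_{A,B}$
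on bigons. In particular, $\cD$ is injective on objects.
\end{proposition}

\begin{proof}
The claim about paths is Proposition \ref{dimone}. Fix a bigon $\Sigma$. Let
$E:=\Sigma^*F$ be the pullback of $F$ to $\R^2$, and let $(g,\varphi)$ be the
axial gauge of $\cD E=\Sigma^*(A,B)$. For $z=(s,t)$, let $\ell_z$ be the
polygon $(0,0)\to(s,0)\to(s,t)$. Since $\Sigma$ is constant on the line
$t=0$, we have $g(z)=E(\ell_z)^{-1}$.

A path $\gamma:z\to z'$ in $\R^2$ gives a loop
$\hat\gamma:=\ell_{z'}^{-1}\circ\gamma\circ\ell_z$ at the origin. Let
$C_\gamma:\id_0\Rightarrow\hat\gamma$ be the unique 2-morphism, and put
$k(\gamma):=E(C_\gamma)$. The map $k$ is smooth, because $C_\gamma$ is
represented by the cone $\beta(s)\hat\gamma(t)$. For composable paths, and
for a bigon $\sigma:\eta_0\Rightarrow\eta_1$ between paths $z\to z'$, the
uniqueness in Lemma \ref{plane} gives
\[
C_{\gamma'\circ\gamma}=C_{\gamma'}\circ C_\gamma
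\qquad\text{and}\qquad
C_{\eta_1}=(\id_{\ell_{z'}^{-1}}\circ\sigma\circ\id_{\ell_z})\bullet C_{\eta_0}.
\]
We apply $E$ to these two equations, and (F1) to $C_\gamma$. The results are
\[
k(\gamma'\circ\gamma)=k(\gamma')k(\gamma),\quad\;
\alpha_{g(z')}E(\sigma)=k(\eta_1)k(\eta_0)^{-1},\quad\;
g(z')E(\gamma)g(z)^{-1}=\tau(k(\gamma)).
\]
So $(g,k)$ is a transformation $E\to\one$. By Proposition \ref{D}, we have
$k=P_\psi$ for a 1-form $\psi$ with $K_\psi=\alpha_g\Sigma^*B$.

If $\gamma$ lies in a line $s=\mathrm{const}$ or in the line $t=0$, then
$\hat\gamma$ is thin homotopic to $\id_0$, and $k(\gamma)=1$. Hence $\psi$ is
axial and vanishes at $t=0$. By \eqref{cartan},
$\partial_t\psi=\iota(\alpha_g\Sigma^*B)$, and so $\psi=\varphi$.

Finally, take $\sigma=\lambda$, so that $E(\lambda)=F(\Sigma)$ by
\eqref{lift}. The source of $\lambda$ is the segment $(0,0)\to(0,1)$, and its
target is the polygon $(0,0)\to(1,0)\to(1,1)\to(0,1)$. Of these four
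segments, only the last one contributes to $k$. Thus
$\alpha_{g(0,1)}F(\Sigma)=P_\varphi([(1,1),(0,1)])$. Since
$g(0,1)=P_A(\gamma_0)^{-1}$, this is \eqref{S}.
\end{proof}

\subsubsection{Reconstruction III: 2-Functors}

\begin{proposition}\label{exist}
For every object $(A,B)$ of $\ZZ$, the maps $P_A$ and $S:=S_{A,B}$ form a
smooth 2-functor $F$ with $\cD F=(A,B)$.
\end{proposition}

\begin{proof}
Let $c:\R^n\to X$ be a bigon or a thin homotopy of bigons. The pair
$c^*(A,B)$ vanishes for $t\le0$, and the 3-form $c^*(\dd_AB)$ is zero because
$c$ has rank at most two. Lemma \ref{poincare}, and Lemma \ref{move} with
$F'=\one$, provide a smooth 2-functor $F_c$ on $\R^n$ with
$\cD F_c=c^*(A,B)$. By Proposition \ref{unique} and (S2),
\begin{equation}\label{local}
F_c(\gamma)=P_A(c_*\gamma)\qquad\text{and}\qquad F_c(\sigma)=S(c_*\sigma)
\end{equation}
for all paths $\gamma$ and bigons $\sigma$ in $\R^n$. Each required property
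of $S$ is now inherited from a suitable $F_c$. We choose $\beta$ and $\chi$
for a common sitting instant of the given globes.

\emph{The axioms.} Axiom (F1) for $\Sigma$ is axiom (F1) for
$F_\Sigma(\lambda)$. For the other two axioms we take
\begin{align*}
\text{(F2):}\quad c&=\Sigma'\bullet\Sigma,&
\sigma&=\big(\chi(t)\tfrac{\beta(s)}2,\;\beta(t)\big),&
\sigma'&=\big(\chi(t)\tfrac{1+\beta(s)}2,\;\beta(t)\big),\\
\text{(F3):}\quad c&=\Sigma'\circ\Sigma,&
\sigma&=\big(\chi(t)\beta(s),\;\tfrac{\beta(t)}2\big),&
\sigma'&=\big(\chi(t)\beta(s),\;\tfrac{1+\beta(t)}2\big).
\end{align*}
The bigons $\sigma$ and $\sigma'$ in $\R^2$ are vertically composable in the
first case and horizontally composable in the second. As in \eqref{lift},
$c_*\sigma=\Sigma$ and $c_*\sigma'=\Sigma'$. By \eqref{local}, the axiom for
$F_c$ and $\sigma,\sigma'$ is the axiom for $S$ and $\Sigma,\Sigma'$.

\emph{Thin homotopy invariance.} Let $c=h$ be a thin homotopy from $\Sigma$
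to $\Sigma'$, and consider the 3-globe $\lambda$. The bigons
$\lambda_{r=1}\bullet\lambda_{s=0}$ and $\lambda_{s=1}\bullet\lambda_{r=0}$
have the same source and the same target. By the last claim of
Lemma \ref{move}, $F_h$ takes the same value on them. In view of \eqref{lift}
and \eqref{local}, this says that
\[
S(\Sigma')\,S(h_{s=0})=S(h_{s=1})\,S(\Sigma).
\]
So $S(\Sigma')=S(\Sigma)$ by (S3).

Thus $S$ descends to thin homotopy classes. Axiom (F2) holds for classes too,
because an inserted thin homotopy contributes $1$ by (S3). Together with
(S1), this shows that $F$ is a smooth 2-functor.

\emph{Its forms.} We have $\cD F=(A,B')$ for some $B'$. By \eqref{local},
$\Sigma^*F=F_\Sigma$, and so $\Sigma^*B'=\Sigma^*B$ for every bigon $\Sigma$.
Any two tangent vectors at a point occur as the partial derivatives of a
bigon, as one sees by cutting off an affine map in a chart. Hence $B'=B$.
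\end{proof}

\subsection{Main Theorem}

\begin{theorem}[{\cite[Theorem 2.21]{SW11}}]\label{main}
For every smooth manifold $X$ and every smooth crossed module
$(G,H,\tau,\alpha)$ with Lie 2-group $\fG$, the 2-functor
\[
\cD:\Fun\longrightarrow\ZZ
\]
is an isomorphism of 2-categories. The strict 2-functor $\cP$ with
$\cD\circ\cP=\id$ and $\cP\circ\cD=\id$ is given by
\[
\cP(A,B)=(P_A,S_{A,B}),\qquad
\cP(g,\varphi)=\big(g,\;P_{A'+\varphi}\cdot P_{A'}^{-1}\big),\qquad
\cP(a)=a,
\]
where $(A',B')$ is the target of $(g,\varphi)$.
\end{theorem}

\begin{proof}
By Propositions \ref{unique} and \ref{exist}, $\cD$ is bijective on objects,
with the stated inverse. Let $(g,\varphi):\cD F\to\cD F'$ be a 1-morphism.
Lemma \ref{move} gives a transformation $\rho:F''\to F'$ with
$\cD\rho=(g,\varphi)$ and $\cD F''=\cD F$. Then $F''=F$ by Proposition
\ref{unique}. With Proposition \ref{D} it follows that $\cD$ is bijective on
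1-morphisms and on 2-morphisms, and \eqref{rho} gives the formula for
$\cP(g,\varphi)$. The inverse of a bijective strict 2-functor is a strict
2-functor.
\end{proof}

\section*{Appendix: Comparison of Conventions}
\addcontentsline{toc}{section}{Appendix: Comparison of Conventions}

We check that Theorem \ref{main} concerns the same 2-categories and the same
2-functors as \cite{SW11}. There the homomorphism $\tau$ is called $t$, the
element $hg\in L$ is written $(g,h)$, and the rectangle $R(s,t)$ is called
$\Sigma_{\R}(s,t)$.

\paragraph{Transformations.}
The component of a pseudonatural transformation at $\gamma$ is a 2-morphism
$g(y)F(\gamma)\Rightarrow F'(\gamma)g(x)$, labelled by some
$\rho_H(\gamma)\in H$. We have put $k:=\rho_H^{-1}$. Then (T2) says that this
2-morphism has the correct target. The two axioms
\[
\rho_H(\gamma'\circ\gamma)=\alpha_{F'(\gamma')}(\rho_H(\gamma))\,\rho_H(\gamma'),
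\qquad
F'(\Sigma)\,\rho_H(\gamma_0)=\rho_H(\gamma_1)\,\alpha_{g(y)}F(\Sigma)
\]
become (T1) and (T3).

\paragraph{Modifications.}
The axiom
$\alpha_{F'(\gamma)}(a(x))\,\rho_{1,H}(\gamma)=\rho_{2,H}(\gamma)\,a(y)$
becomes the second equation of (M). Differentiating the identity
$aga^{-1}=(\alpha_g(a)a^{-1})^{-1}g$ in $L$ at $g=1$ gives
$\Ad_aA'=A'-(r_a^{-1}\circ\alpha_a)_*A'$, where $r_a^{-1}\circ\alpha_a$
denotes the map $g\mapsto\alpha_g(a)a^{-1}$. So the second equation of
\eqref{z3} reads
\[
\varphi_2+(r_a^{-1}\circ\alpha_a)_*A'=\Ad_a\varphi_1-\dd a\,a^{-1},
\]
as in \cite[Definition 2.12]{SW11}.

\paragraph{The 2-functors.}
The operation $\delta$ is $-\partial_s|_0$ for $p=1$ and
$-\partial_s\partial_t|_0$ for $p=2$. Hence $\cD$ is the 2-functor of
\cite[Section 2.2]{SW11}. On the line $t=1$, the form $\varphi$ in \eqref{S}
is
\[
-\left(\int_0^1\alpha_{P_A(\gamma_{s,t})^{-1}}
B(\partial_s\Sigma,\partial_t\Sigma)\,\dd t\right)\dd s ,
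\]
where $\gamma_{s,t}$ is the restriction of $\Sigma(s,-)$ to $[0,t]$. This is
the form $\mathcal{A}_\Sigma$ of \cite[Section 2.3.1]{SW11}, so $S_{A,B}$ is
the map called $k_{A,B}$ there. Likewise, $P_{A'+\varphi}P_{A'}^{-1}$ is the
map $h$ of \cite[Section 2.3.2]{SW11}. Thus $\cP$ is the 2-functor of
\cite[Section 2.3]{SW11}.

\section*{Table of Notations}
\addcontentsline{toc}{section}{Table of Notations}

\begin{tabular}{@{}lll@{}}
$\lambda$ & the globe in $\R^n$ through which a globe factors
 & Equation \eqref{lift}\\
$[u,v]$, $R(s,t)$ & straight path, rectangle & after Lemma \ref{plane}\\
$P_A$, $K_A$, $g\cdot A$ & transport, curvature, gauge action
 & Section \ref{transport}\\
$\delta$ & minus the first or the mixed derivative at $0$
 & Section \ref{transport}\\
$L$, $\tilde\rho$ & $G\ltimes H$, the functor of a transformation
 & Section \ref{cats}\\
$\iota$ & contraction with $\partial_t$ & Equation \eqref{cartan}\\
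$S_{A,B}$ & the surface-ordered exponential & Equation \eqref{S}
\end{tabular}

\end{document}
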